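\documentclass[twocolumn,aps,prl,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\M}{{\cal M}}
\newcommand{\C}{{\cal C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ms}{\tilde m}

\begin{document}

\title{Flat Higgs Potential without Universal Soft Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supersymmetry broken near the Planck scale is known to give a flat Higgs potential
if the two Higgs soft masses are almost equal.
We show that no relation among the soft masses is needed when there are many
pairs of Higgs doublets at that scale.
For $N$ pairs with uniformly distributed soft terms, the electroweak fine-tuning gives a mean
tree-level quartic coupling $(g^2+g'^2)/(8N+4)$, for any $\mu$ matrix and any heavy spectrum.
The $F$-terms of singlets and triplets, which spoil the flatness based on $\tan\beta=1$,
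also fall as $1/N$.
The only term that survives at large $N$ is non-positive, which is the sign favored by the data.
We also prove the large-$N$ flatness for a class of non-uniform distributions.
\end{abstract}

\maketitle

The Higgs boson found at the LHC\,\cite{LHC} has a mass for which the Standard Model
quartic coupling almost disappears at very high energies\,\cite{Degrassi,Buttazzo}.
In the normalization $V\supset\lambda(h^\dagger h)^2/2$, the coupling falls from about $0.25$
at the weak scale to
\begin{equation}
\label{eq:data}
\lambda(M_{\rm PL})\simeq-0.020\pm0.006\ .
\end{equation}
Here we have used the interpolation formula of Ref.\,\cite{Buttazzo} with
$m_h=125.20\pm0.11$\,GeV, $m_t=172.57\pm0.29$\,GeV and $\alpha_s=0.1180\pm0.0009$\,\cite{Hiller}.
The top mass from cross sections, $172.4\pm0.7$\,GeV, gives $-0.018\pm0.010$ instead.
A theory of the Planck scale should thus explain why $\lambda$ is small, and should allow it to be negative.

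Ibe, Matsumoto and Yanagida\,\cite{IMY} showed that, with supersymmetry broken near $M_{\rm PL}$,
the electroweak fine-tuning gives $\tan\beta\simeq1$ and $\lambda\simeq0$, provided the two Higgs
soft squared masses agree to within $10$--$20$\%.
The same boundary condition had been obtained from a shift symmetry\,\cite{HKW1} and from
an exchange symmetry\,\cite{Ibanez}.
The other known supersymmetric route uses dominant Dirac gaugino masses\,\cite{Dirac}
(for a recent survey, see Ref.\,\cite{Unwin}).
Each of these needs a special pattern of soft terms.
Those based on $\tan\beta=1$ are also spoiled by the $F$-term of a singlet at the supersymmetry
breaking scale\,\cite{HKW2}.
Negative threshold corrections have been studied as well\,\cite{Bagnaschi,Negative},
but those from squark trilinear couplings are strongly limited by vacuum decay\,\cite{Park}.

In this letter, we remove the condition on the soft masses and the restriction on singlets.
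We consider $N$ pairs of Higgs doublets with unrelated soft terms.
The fine-tuning then selects a generic direction in the space of doublets, and supersymmetry
makes a generic direction flat up to terms of order $1/N$.
We derive the exact finite-$N$ result for uniformly distributed soft terms, and then show that
the flatness at large $N$ does not depend on uniformity.%
\footnote{The statistical reasoning is borrowed from neutrino anarchy\,\cite{Anarchy}.
The $D$-term quartic coupling with several pairs is well known\,\cite{Multi}, and a large
non-supersymmetric doublet sector with one light state was considered in Ref.\,\cite{Democracy}.
We have not found the suppression derived here in the literature.}

\subsubsection*{Fine-tuning with many Higgs doublets}
Let us take a softly broken renormalizable theory with the Standard Model gauge group,
$R$-parity, and superpartners at a scale $\ms$ somewhat below $M_{\rm PL}$.
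It contains $N$ pairs $H_{u,d}^i$ with $W\supset\mu_{ij}H_d^i\cdot H_u^j$.
We collect the $n=2N$ scalar doublets into $\Phi=(H_u,i\sigma_2H_d^*)$.
The quadratic terms are $\Phi^\dagger\M\Phi$, where
\begin{equation}
\label{eq:M}
\M=\begin{pmatrix}\mu^\dagger\mu+m_u^2&b^\dagger\\ b&\mu\mu^\dagger+m_d^2\end{pmatrix}.
\end{equation}
The soft terms $m_{u,d}^2$ are Hermitian $N\times N$ matrices, and $b$ is a complex one.

The electroweak fine-tuning sets the lowest eigenvalue of $\M$ to zero, up to terms of the
order of the weak scale.
If $\psi=(u,d)$ is the unit eigenvector, the light doublet is embedded as $\Phi=\psi h$.
We define $\sin\beta=|u|$ and $\cos\beta=|d|$, so that
\begin{equation}
c\equiv\cos2\beta=\psi^\dagger\Sigma\psi\ ,\qquad \Sigma={\rm diag}(-1_N,1_N)\ .
\end{equation}
The two rows of $\M\psi=0$ give $u^\dagger\M_{uu}u=d^\dagger\M_{dd}d$, and hence
\begin{equation}
\label{eq:c}
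c=\frac{\bar m_u^2-\bar m_d^2}{\bar m_u^2+\bar m_d^2}\ ,
\end{equation}
with $\bar m_u^2=u^\dagger\M_{uu}u/|u|^2$ and $\bar m_d^2=d^\dagger\M_{dd}d/|d|^2$.
For $N=1$, the condition $\bar m_u^2\simeq\bar m_d^2$ of Ref.\,\cite{IMY} is therefore necessary
as well as sufficient for $c\simeq0$.
For large $N$, however, $\bar m_{u,d}^2$ are averages over many parameters.

To see the consequence, we fix all the other parameters, including $\mu$ and the trilinear couplings,
and use the measure
\begin{equation}
\label{eq:measure}
w(m_1^2,\dots,m_n^2)\,dm_u^2\,dm_d^2\,db\ .
\end{equation}
Here $m_k^2$ are the eigenvalues of $\M$, and $w$ is any normalizable weight.
It imposes the fine-tuning, the absence of tachyons, the upper bound on the masses, and any
other selection on the spectrum.
Probabilities are thus fractions of the volume of soft terms which give an acceptable spectrum.

The $4N^2$ real soft parameters fill out a general Hermitian $n\times n$ matrix, and $\mu$ only
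shifts the origin.
So the volume element in Eq.\,(\ref{eq:measure}) is $d\M$, and the measure is invariant under
$\M\to U\M U^\dagger$ for $U\in U(n)$.
This is not a symmetry of the Lagrangian, since $U$ mixes $H_u$ with $H_d^*$.
It nevertheless implies that $\psi$, with its unphysical phase chosen at random, is uniformly
distributed on the unit sphere of $\mathbb{C}^n$, whatever the spectrum is.

On this sphere, $x=|u|^2$ has a density proportional to $x^{N-1}(1-x)^{N-1}$.
With $c=1-2x$, we find
\begin{equation}
\label{eq:law}
P(c)\propto(1-c^2)^{N-1}\ ,\qquad \E\,c^2=\frac1{2N+1}\ ,
\end{equation}
where $\E$ denotes the mean.
The density of $s=c^2$ is a decreasing function times $N(1-s)^{N-1}$, and so
\begin{equation}
{\rm Prob}(c^2>s)\le(1-s)^N\ .
\end{equation}
Therefore, the fine-tuning gives $\tan\beta\simeq1$ in all but an exponentially small part of the
parameter space, with no relation between $m_u^2$ and $m_d^2$.

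Renormalization group effects do not change this result at any loop order.
In a mass-independent scheme, the parameters of dimension zero and one run independently of those
of dimension two, and the latter obey linear inhomogeneous equations.
The running is then an invertible affine map of the dimension-two parameters.
It takes a uniform measure at $M_{\rm PL}$ to a uniform measure at $\ms$, where the spectrum
is selected.

\subsubsection*{Quartic coupling at the supersymmetry breaking scale}
We now allow any number of electroweak singlets and triplets $S_a$, with arbitrary masses and soft terms.
We expand around a vacuum which preserves the electroweak symmetry and in which $h$ is the only light scalar.
Singlet expectation values are absorbed in $\mu$ and $b$.
At the tree level,
\begin{equation}
\lambda=\lambda_D+\lambda_F-\lambda_S\ ,
\end{equation}
where the three terms are non-negative and come from the $D$-terms, the $F$-terms and the exchange
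of heavy scalars.
The exchange of heavy doublets first contributes at order $h^6$.

The $D$-terms are proportional to $\Phi^\dagger\Sigma T^A\Phi$, with $T^A$ the electroweak generators.
They give
\begin{equation}
\label{eq:D}
\lambda_D=\frac{g_Z^2}{4}\,c^2\ ,\qquad \E\lambda_D=\frac{g_Z^2}{4(2N+1)}\ ,
\end{equation}
where $g_Z^2=g^2+g'^2\simeq0.48$ near the Planck scale.
The mean is $0.040$, $0.006$ and $0.003$ for $N=1$, $10$ and $20$.
By Eq.\,(\ref{eq:law}), the corresponding probabilities of $\lambda_D<0.01$ are $29$\%, $81$\% and $94$\%.

For the $F$-terms, we take $h$ real and neutral, and write the couplings of the neutral components as
$W\supset\frac12S_a\,\phi^TY_a\phi$, with $\phi=(H_u^0,H_d^0)$ and $Y_a$ symmetric.
Up to a sign convention, $\phi=h\,(u,d^*)$, and $\hat\phi=\phi/h$ is again uniform on the sphere.
Its fourth moments are
\begin{equation}
\E\,\hat\phi_I\hat\phi_J\hat\phi_K^*\hat\phi_L^*
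=\frac{\delta_{IK}\delta_{JL}+\delta_{IL}\delta_{JK}}{n(n+1)}\ .
\end{equation}
Since $\lambda_F=\frac12\sum_a|\hat\phi^TY_a\hat\phi|^2$, we obtain
\begin{equation}
\label{eq:F}
\E\lambda_F=\frac{\kappa^2}{2N+1}\ ,\qquad
\kappa^2\equiv\frac1n\sum_a\tr Y_a^\dagger Y_a\ .
\end{equation}
The quantity $\kappa^2/16\pi^2$ is the average contribution of these couplings to the one-loop anomalous
dimension of a doublet, so $\kappa$ does not grow with $N$ in a weakly coupled theory.
For comparison, one singlet gives $\lambda_F=\kappa^2/2$ for $N=1$ and $\tan\beta=1$.

Supersymmetry is essential in Eqs.\,(\ref{eq:D}) and (\ref{eq:F}).
A coupling $(\Phi^\dagger\Phi)^2$ would be the same in all directions and would not be suppressed.
The supersymmetric quartic potential is instead a sum of squares of quadratic forms with zero mean on the sphere,
because $F$-terms are holomorphic and $\tr\Sigma=0$.

For the exchange term, let $s_a$ be the real neutral mass eigenstates among the singlets and triplets,
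and let $x\in\mathbb{R}^{2n}$ be $\psi$ written in real components.
The relevant part of the potential is
\begin{equation}
V\supset\sum_a\left[\frac12M_a^2s_a^2+s_a\,h^2\,x^T(t_a+\hat T_a)x\right],
\end{equation}
where $t_a$ is a number and $\hat T_a$ is real, symmetric and traceless.
Eliminating $s_a$ gives $\lambda_S=\sum_a(t_a+q_a)^2/M_a^2$, with $q_a=x^T\hat T_ax$.
On the sphere, $\E q_a=0$ and $\E q_a^2=\tr\hat T_a^2/[2n(n+1)]$.
We define
\begin{equation}
\lambda_0=\sum_a\frac{t_a^2}{M_a^2}\ ,\qquad
\xi^2=\frac1{2n}\sum_a\frac{\tr\hat T_a^2}{M_a^2}\ ,
\end{equation}
so that $\E\lambda_S=\lambda_0+\xi^2/(2N+1)$.

Collecting the three terms, we find for every $N$, $\mu$ and $w$ that
\begin{eqnarray}
\label{eq:main1}
\E\lambda&=&-\lambda_0+\frac{g_Z^2/4+\kappa^2-\xi^2}{2N+1}\ ,\\
\label{eq:main2}
\E\max(\lambda,0)&\le&\frac{g_Z^2/4+\kappa^2}{2N+1}\ ,\\
\label{eq:main3}
\E|\lambda+\lambda_0|&\le&\frac{g_Z^2/4+\kappa^2+\xi^2}{2N+1}
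+\frac{2\xi\sqrt{\lambda_0}}{\sqrt{2N+1}}\ .\quad
\end{eqnarray}
The last line uses the Cauchy--Schwarz inequality for the cross term in $\lambda_S$.
At fixed $\kappa$, $\xi$ and $\lambda_0$, the quartic coupling thus converges to $-\lambda_0\le0$.
The limit vanishes unless a scalar has a flavor-blind trilinear coupling to $\Phi^\dagger\Phi$.
Eq.\,(\ref{eq:main2}) holds whatever the trilinear couplings are.

As an example, take $W=(\mu_0+\kappa S)\sum_iH_d^i\cdot H_u^i$, with $M_S^2|S|^2$ as the only soft
term involving $S$.
(That a singlet can make $\lambda$ negative was shown for $N=1$ in Ref.\,\cite{HKW2}.)
Here $\xi=0$ and $\lambda_0=2\kappa^2\mu_0^2/M_S^2$.
For $\kappa=0.1$, $\mu_0=M_S$ and $N=20$, the mean and the spread are $\lambda=-0.017\pm0.004$,
in agreement with Eq.\,(\ref{eq:data}).
The singlet does not make the vacuum short-lived.%
\footnote{In the singlet--doublet field space, $\M\ge0$ gives $V\ge-\lambda_0r^4/2$ with $r^2=\Phi^\dagger\Phi$.
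A flat-space bounce with gradient energy $K$ has $\int V=-K/2$ and action $K/2$, by scaling.
The Sobolev inequality $\int r^4\le3K^2/32\pi^2$ then bounds the action from below by
$16\pi^2/3\lambda_0\simeq2600$, while about $550$ is needed.
The squark directions must be kept stable as usual.}

The measured top Yukawa coupling carries information on $\psi$, so let us also condition on it.
In a basis where only $H_u^1$ couples to the top quark, with strength $Y_t$, it fixes
$q=|u_1|^2=y_t^2/Y_t^2$.
The other components are uniform on a sphere in $\mathbb{C}^{n-1}$.
Then $c=-q+(1-q)c'$ with $\E c'=\E c'^2=1/(n-1)$, and
\begin{equation}
\label{eq:top}
\E[c^2|\,y_t]=q^2+\frac{(1-q)(1-3q)}{2N-1}\ .
\end{equation}
For $y_t=0.4$ and $N=20$, the mean of $\lambda_D$ is $0.004$ for $Y_t=1$ and $0.003$ for $Y_t=2$.
At fixed $Y_t$ it does not fall below $g_Z^2q^2/4$ as $N\to\infty$, but this remainder is only
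$2\times10^{-4}$ for $Y_t=2$.

We estimate the one-loop threshold corrections for the model without $S_a$.
The background $h$ enters the mass matrices of the heavy doublets and Higgsinos in two ways.
One is a perturbation whose rank does not depend on $N$, and a loop containing it has no free flavor sum.
The other is the $D$-term, proportional to $c\,h^2\Sigma$.
A single $D$-term insertion corrects $\M$ by a term proportional to $\tr\Sigma f(\M)$, which has
zero mean and a variance of order $N^0$.
Two insertions give a quartic term of order $Nc^2g^4/16\pi^2$, and $\E\,Nc^2<1/2$.
The electroweak thresholds are therefore not enhanced by $N$.%
\footnote{At $c=0$, for instance, the heavy doublets give
$\frac12\sum_A\int_p\ln[1+m_A^2\sum_kw_k/(p^2+m_k^2)]$, where $A=W^\pm,Z$ and
$w_k=|\psi_k^\dagger\Sigma\psi|^2$ for the eigenvectors $\psi_k$ of $\M$.
This contributes $(2g^4+g_Z^4)/128\pi^2$ times
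$\sum_{k,l}w_kw_l\int_0^1ds\ln[(sm_k^2+(1-s)m_l^2)/Q^2]$ to $\lambda$.
Since $\sum_kw_k=1$, it is an average of logarithms. For $N=1$ it agrees with Ref.\,\cite{Bagnaschi}.}
The top squark threshold has its usual form\,\cite{Bagnaschi}, and is of order $10^{-3}$ for moderate mixing.
As in Ref.\,\cite{IMY}, Planck-suppressed operators add terms of order $\ms^2/M_{\rm PL}^2$ with either sign,
which are also of order $10^{-3}$ for $\ms\simeq10^{17}$\,GeV.

\subsubsection*{Non-uniform distributions of the soft terms}
The $U(n)$ invariance is lost if $b$ and $m_{u,d}^2$ have different typical sizes, or if their
distribution is concentrated at a distance from $\M=0$ set by $\mu$.
To show that the flatness survives, we consider
\begin{equation}
\M=\M_0+X+m_0^2\ .
\end{equation}
The fixed matrix $\M_0$ contains the $\mu$ terms and any systematic corrections, and the common mass
$m_0^2$ is used for the fine-tuning.
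The Hermitian matrix $X$ has independent centered Gaussian entries, with uniform phases off the diagonal.
Their variance is $v_1/N$ in the diagonal blocks and $v_2/N$ in the $b$ block, with $v_2>0$.
We choose units with $v_1+v_2=1$, and put $\theta=v_1-v_2<1$.
With $\av A=\tr A/n$,
\begin{equation}
\C(A)\equiv\E[XAX]=\av A+\theta\av{\Sigma A}\Sigma\ .
\end{equation}

There is a unique $z$ below the spectrum of $\M_0$ such that
\begin{equation}
G=(\M_0-z)^{-1}\quad{\rm satisfies}\quad\av{G^2}=1\ .
\end{equation}
We make two assumptions as $N\to\infty$:
\begin{itemize}
\item[(a)] the norms $\|\M_0\|$ and $\|G\|$ stay bounded;
\item[(b)] $\av{\Sigma G}\to0$ and $\av{\Sigma G^2}\to0$.
\end{itemize}
Let $\omega$ be the lowest eigenvalue of $\M_0+X$, and let $\bar\omega=z-\av G$.
We fix $\epsilon>0$, and call an event likely if it fails with probability at most $e^{-aN}$
for some $a>0$ and all large $N$.
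We use the following standard facts\,\cite{BLM}.
A function of standard Gaussian variables with Lipschitz constant $L$ lies more than $\epsilon$
above (or below) its mean with probability at most $e^{-\epsilon^2/2L^2}$.
Its variance is at most its mean squared gradient.
For a minimum of $\chi^\dagger(A+X)\chi$ over any set of unit vectors, $L\le N^{-1/2}$.
It is likely that $\|X\|$ is below a constant.%
\footnote{The argument below uses known tools: Lehner's formula for spectral edges and its random matrix
versions\,\cite{Lehner}, and the flow along characteristics\,\cite{vSW}.
For exact eigenvectors, its conclusion is an instance of eigenstate thermalization, which has been proved
with the optimal rate for wide classes of matrices, including non-Gaussian ones\,\cite{ETH}.
We give a direct proof because we need it for all low-lying vectors.}

First, let $\Gamma>0$ be a fixed matrix with $\Gamma$ and $\Gamma^{-1}$ bounded.
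Let $X_\tau$ be the matrix Brownian motion with $X_1=X$, and solve
\begin{equation}
dP=dX_\tau+\C(P^{-1})\,d\tau\ ,\qquad P_0=\Gamma^{-1}\ ,
\end{equation}
as long as $P>0$.
The drift cancels the It\^o term in the equation for the inverse, leaving $dP^{-1}=-P^{-1}dX_\tau P^{-1}$.
Thus $P^{-1}$ is a positive local martingale.
It cannot diverge in finite time, so $P$ stays positive, and $\E P_\tau^{-1}\le\Gamma$.
Since $\C$ preserves positivity,
\begin{equation}
\Gamma^{-1}+X+\Xi>0\ ,\qquad \E\,\Xi\le\C(\Gamma)\ ,
\end{equation}
where $\Xi=\int_0^1\C(P^{-1})d\tau$.
Both $\Xi$ and $\C(\Gamma)$ are combinations of $1$ and $\Sigma$, so their expectation values in a unit
vector $\chi$ depend only on $\chi^\dagger\Sigma\chi$.
Hence the minimum of $\chi^\dagger(\Gamma^{-1}+\C(\Gamma)+X)\chi$ at fixed $\chi^\dagger\Sigma\chi$
has a non-negative mean, and it is likely to exceed $-\epsilon/2$.
We apply this on a finite grid of mixing angles, and use the bound on $\|X\|$ between the grid points.
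It follows that
\begin{equation}
\label{eq:lower}
\Gamma^{-1}+\C(\Gamma)+X\ge-\epsilon
\end{equation}
is likely.

Next, for a fixed Hermitian $O$ with $\|O\|\le1$, we choose
\begin{equation}
\Gamma^{-1}=G^{-1}+t(O-\alpha\Sigma)\ ,\quad
\alpha=\frac{-\theta\av{\Sigma GOG}}{1-\theta\av{\Sigma G\Sigma G}}\ .
\end{equation}
The Cauchy--Schwarz inequality gives $|\av{\Sigma GOG}|\le1$ and $0\le\av{\Sigma G\Sigma G}\le1$,
so $\alpha$ is bounded.
By (a), $\Gamma=G-tG(O-\alpha\Sigma)G+{\cal O}(t^2)$ is admissible for $|t|$ below a constant $t_0$.
The value of $\alpha$ cancels the terms proportional to $t\Sigma$ in $\Gamma^{-1}+\C(\Gamma)$, and (b) gives
\begin{equation}
\Gamma^{-1}+\C(\Gamma)=\M_0-\bar\omega+t(O-\bar O)+{\cal O}(t^2)+o(1)\ ,
\end{equation}
with $\bar O=\av{OG^2}$.
Put $\delta=\chi^\dagger O\chi-\bar O$, so that $|\delta|\le2$.
By Eq.\,(\ref{eq:lower}), it is likely that
\begin{equation}
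\chi^\dagger(\M_0+X)\chi-\bar\omega\ge-t\delta-C_1t^2-2\epsilon
\end{equation}
for all unit $\chi$ and all $t$ on a given finite grid in $[-t_0,t_0]$.
We may take $C_1\ge1/t_0$.
Choosing the point of a fine grid nearest to $-\delta/2C_1$, we obtain
\begin{equation}
\label{eq:quad}
\chi^\dagger(\M_0+X)\chi-\bar\omega\ge\frac{\delta^2}{4C_1}-3\epsilon\ .
\end{equation}

It remains to bound $\omega$ from above.
Suppose that $\E\omega\ge\bar\omega+3\epsilon$ for arbitrarily large $N$.
For these $N$, it is likely that $\omega\ge\bar\omega+2\epsilon$.
The resolvent
\begin{equation}
R=(\M_0+X-\bar\omega-\epsilon-i/N)^{-1}
\end{equation}
then has norm at most $1/\epsilon$.
Since $\|R\|\le N$ always, the exceptional events are negligible in all moments.
Thus $\E R=\Gamma+{\cal O}(1/N)$, where $\Gamma>0$ is now the Hermitian part of $\E R$, and
$\Gamma$ and $\Gamma^{-1}$ are bounded.
Gaussian integration by parts gives $\E[XR]=-\E[\C(R)R]$.
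The variances of $\av R$ and $\av{\Sigma R}$ are ${\cal O}(N^{-2}\,\E\|R\|^4)$ by the gradient bound,
so $\E[\C(R)R]=\C(\Gamma)\Gamma+{\cal O}(1/N)$.
The mean of the equation defining $R$ becomes
\begin{equation}
\M_0-\bar\omega-\epsilon=\Gamma^{-1}+\C(\Gamma)+{\cal O}(1/N)\ .
\end{equation}
We multiply by $G^2$ and take the trace. With (b), this gives
\begin{equation}
-\epsilon=\av{(G-\Gamma)\Gamma^{-1}(G-\Gamma)}+o(1)\ ,
\end{equation}
which is impossible because the trace is non-negative.
Hence $\E\omega<\bar\omega+3\epsilon$ for large $N$, and $\omega\le\bar\omega+4\epsilon$ is likely.

Combining this with Eq.\,(\ref{eq:quad}) and rescaling $\epsilon$, we find that for every $\epsilon>0$
it is likely that all unit vectors satisfy
\begin{equation}
\label{eq:stab}
(\chi^\dagger O\chi-\bar O)^2\le C\left[\chi^\dagger(\M_0+X)\chi-\omega+\epsilon\right].
\end{equation}
The constant $C$ depends only on $\theta$ and on the bounds in (a).

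The fine-tuning does not affect this statement.
Let $m_0^2$ be independent of $X$, with a bounded density $p$ that is bounded away from zero near $-\bar\omega$.
Imposing $m_0^2=-\omega$ multiplies the distribution of $X$ by $p(-\omega)/\E\,p(-\omega)$.
This factor is bounded, since $\omega-\bar\omega\to0$ in probability.
Taking $\chi=\psi$ and $O=\Sigma$ in Eq.\,(\ref{eq:stab}), we conclude that $c\to0$ and $\lambda_D\to0$,
with exponentially small probability of any fixed deviation.
If $\M_0$ is block diagonal, $\bar O$ also vanishes for every block off-diagonal $O$.
The $F$-terms of a fixed number of singlets, coupled to $H_d\cdot H_u$ through bounded matrices,
then vanish as well, and again no positive term survives.

Eq.\,(\ref{eq:stab}) also controls corrections to $\M$.
Suppose $\M$ is shifted by any matrix of norm at most $\eta$, which may depend on $X$.
The new lowest eigenvector has $\chi^\dagger(\M_0+X)\chi\le\omega+2\eta$, so that $c^2\le C(2\eta+\epsilon)$.
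A loop-suppressed shift of $\M$ can therefore induce only a loop-suppressed $\lambda_D$.

The assumptions cover the cases of interest.
Take $\M_0={\rm diag}(\mu^\dagger\mu+\Delta_u,\mu\mu^\dagger+\Delta_d)$, bounded, where $\Delta_{u,d}$
have rank $o(N)$, as does the leading top Yukawa correction to $m_u^2$.
Supersymmetry gives $\mu^\dagger\mu$ and $\mu\mu^\dagger$ the same eigenvalues.
By eigenvalue interlacing, $|\tr\Sigma G^k|$ is then at most $\|G\|^k$ times the total rank of $\Delta_{u,d}$,
so (b) follows from (a).
For (a), it is enough that a fraction $4\gamma^2$ of the eigenvalues of $\M_0$ lie within a fixed $\gamma>0$
of the lowest one, since $\av{G^2}=1$ then implies $\|G\|\le1/\gamma$.

Isolated eigenvalues are also allowed up to a point.
Let $\mu=0$, and lower a single diagonal entry of $m_u^2$ by $\Delta<1$.
Then $z\to-1$ and $\|G\|\to1/(1-\Delta)$, so (a) holds.
The mean squared mass of the doublets is $2$ in these units, so a correction of up to half of it is harmless.
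The threshold is sharp for $\theta=0$, since for $\Delta>1$ the light state acquires a weight $1-\Delta^{-2}$
on that doublet\,\cite{BGN}.

\subsubsection*{Discussions}
We have shown that the electroweak fine-tuning flattens the Higgs potential without any relation
among the soft masses, if the light Higgs is drawn from many doublets.
The equality assumed in Ref.\,\cite{IMY} then emerges for the averages in Eq.\,(\ref{eq:c}).
Unlike a symmetry enforcing $\tan\beta=1$, this mechanism also suppresses $F$-terms, and the result for the
uniform measure is unchanged by running.

The price is the enlarged field content and a statistical assumption.
A systematic difference between all the up-type and all the down-type doublets, comparable to the width
of the spectrum, would not be averaged away.
Our exact results concern tree-level matching with running parameters, and we have only estimated the thresholds.
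The result for non-uniform distributions is asymptotic in $N$, so the numbers we quote refer to
Eq.\,(\ref{eq:measure}).

The top quark limits how large $N$ can reasonably be.
For $\ms\simeq10^{17}$\,GeV, the absence of a Landau pole below $M_{\rm PL}$ requires $Y_t\lesssim2$.
For $Y_t=2$, the probability of $y_t\ge0.4$ is $(1-q)^{2N-1}$, which is $0.46$ for $N=10$ and $0.20$ for $N=20$.
The mechanism thus works best with ten to a few tens of pairs, and with supersymmetry broken close to the cutoff.
In this range, the mean of $\lambda_D$ is no larger than the present error in Eq.\,(\ref{eq:data}).

Finally, better measurements of $m_t$ and $\alpha_s$ will test the sign in Eq.\,(\ref{eq:main1}).
A sizable positive $\lambda(\ms)$ would disfavor the mechanism at weak coupling, whatever singlets and triplets are added.
If the present central value persists, doublets alone will not reproduce it at the tree level,
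just as for $N=1$.
It would then point to $\lambda_0\simeq0.02$, or to Planck-suppressed operators of that size.
We do not predict $\lambda_0$.
However, a modulus of mass $\ms$ which scans $m_0^2$ with gravitational strength has
$t_a\sim\ms^2/M_{\rm PL}$, and gives $\lambda_0\sim\ms^2/M_{\rm PL}^2$.
This has the right order of magnitude for $\ms\sim0.1M_{\rm PL}$.

\end{document}
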